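\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{Nonperturbative theory of high-order inelastic confinement-induced
resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positions and coupling strengths of inelastic confinement-induced resonances
are derived for two atoms in a single well without an expansion in the
anharmonicity. The results are asymptotic in the number $n$ of center-of-mass
quanta of the molecule. The coupling strength is an overlap of single-particle
wavefunctions multiplied by a universal number. This number is given by a
convergent product and equals $0.329$ for an optical-lattice site and $0.170$
for a sextic trap. The overlap is evaluated explicitly. In a sextic trap the
ratio of successive couplings tends to $e^{-\pi/\sqrt3}$, whatever the trap
parameters. In a deep lattice site it is the elliptic nome of the molecular
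orbit. The derivation uses complex-plane asymptotic matching, and the lattice
constant is checked against an independent exact calculation.
\end{abstract}
\maketitle

\section{Introduction}

Two identical atoms in a harmonic trap form a solvable system, since their
center-of-mass (c.m.) and relative (rel.) motions separate \cite{busch}. Any
anharmonicity allows an unbound pair to turn into a molecule whose binding
energy is stored in c.m.\ motion. The resulting inelastic confinement-induced
resonances (CIR) explain losses in low-dimensional gases
\cite{haller,sala12,peng}. They have been used to form molecules coherently
\cite{sala13} and have been observed in three-dimensional lattices
\cite{capecchi}.

The analytical theory of these resonances starts from the harmonic trap. Peng
\textit{et al.}\ \cite{peng} obtained the positions in a waveguide to first
order in the anharmonicity. Sala and Saenz \cite{sala15} gave a model for both
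positions and coupling strengths in a sextic well, based on a first-order
matrix element between oscillator states. Stronger anharmonicity has been
treated numerically, by integral equations and basis expansions
\cite{peano,kestner,buechler,sala15}, and most recently by \textit{ab initio}
calculations for multiwell potentials \cite{revuelta}.

Much less is known when the molecule carries many c.m.\ quanta. In
\cite{sala15} the decrease of the coupling with the order $n$ is stated as a
rule of thumb. The matrix element defined there cannot quantify it. Its
coupling term has degree four in each c.m.\ coordinate, so by orthogonality it
vanishes for $n>4$, including the cases $n=6$ and $8$ for which nonzero values
are tabulated. The earlier estimate of Bolda \textit{et al.}\ \cite{bolda} for
fast molecules also uses oscillator functions for the trapped pair. Yet high
orders are the ones that occur when the scattering length is small compared
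with the trap size. This is the usual situation for atoms without a Feshbach
resonance, for which association by tuning the trap was proposed in
\cite{sala15}.

In the present work these resonances are solved at finite anharmonicity. For a
large even excitation in one direction the coupling strength is
\begin{equation}
W_{\mathbf n}\simeq Z_\ell\,\frac{\hbar^2}{m}\sqrt{\frac{8\pi}{a}}\,
\left|\int d^3R\;\Phi_{\mathbf n}(\mathbf R)\,\varphi(\mathbf R)^2\right| .
\label{main}
\end{equation}
Here $a$ is the scattering length, $\varphi$ is the exact ground state of one
atom, and $\Phi_{\mathbf n}$ is the exact c.m.\ eigenfunction of a point-like
molecule. Without $Z_\ell$ this would be the golden-rule estimate. The factor
$Z_\ell$ sums the rescattering of the atoms to all orders and does not tend to
one as $a\to0$. It depends only on how fast the potential grows in the complex
plane.

The exponent of the overlap follows from Landau's method \cite{landau}. Fixing
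a prefactor by solving a local problem at a complex singularity is an idea of
Pokrovskii and Khalatnikov \cite{pk}; see also \cite{davis,kruskal}. Related
complex trajectories generate threshold amplitudes in field theory
\cite{brown}, and zero-range three-body problems have been reduced to
difference equations in a similar way \cite{gogolin}. The new elements are the
local problem for the contact interaction, its exact solution, and the
resulting laws. The matching follows the usual rules of the complex WKB method.
Its errors are estimated by power counting and are not rigorous bounds.

Section~\ref{sec:ham} defines the system. The positions are obtained in
Sec.~\ref{sec:pos}, the couplings in Sec.~\ref{sec:cpl}, and $Z_\ell$ in
Sec.~\ref{sec:Z}. Sections~\ref{sec:poly} and \ref{sec:lat} treat polynomial
wells and lattice sites. An independent test follows in Sec.~\ref{sec:test},
and Sec.~\ref{sec:con} concludes.

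\section{The Hamiltonian}
\label{sec:ham}

Units with $\hbar=m=1$ are used. With
$\mathbf R=(\mathbf r_1+\mathbf r_2)/2=(X,\mathbf R_\perp)$ and
$\mathbf r=\mathbf r_1-\mathbf r_2=(x,\mathbf r_\perp)$,
\begin{align}
H&=H_{\rm cm}-\nabla_r^2+\mathcal W,\\
H_{\rm cm}&=-\tfrac14\nabla_R^2+2V(\mathbf R),\\
\mathcal W&=V(\mathbf R+\tfrac{\mathbf r}{2})
+V(\mathbf R-\tfrac{\mathbf r}{2})-2V(\mathbf R).
\end{align}
The zero-range interaction is the boundary condition
\begin{equation}
\Psi=\frac{Q(\mathbf R)}{4\pi}\Big(\frac1r-\kappa\Big)+o(1),
\qquad \kappa=\frac1a>0,
\label{bp}
\end{equation}
at $r\to0$. The free molecule has the binding energy $\kappa^2$ and the
wavefunction
\begin{equation}
\psi_b=\sqrt{8\pi\kappa}\;\frac{e^{-\kappa r}}{4\pi r}.
\label{psib}
\end{equation}

The trap is separable, $V=v(x)+v_y(y)+v_z(z)$, and even in each coordinate. Its
one-atom ground state is $\varphi=\varphi_x\varphi_y\varphi_z$, with energy
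$e_0$. The eigenstates of $H_{\rm cm}$ are
$\Phi_{\mathbf n}=\Phi_n\Phi_{n_y}\Phi_{n_z}$, with energies $E_{\mathbf n}$,
and $E_n$ denotes the part belonging to the $x$ direction. The frequency of the
low-lying trap motion is of order $\omega$, and $d=\sqrt{2/\omega}$. Two
classes of wells are considered.

(P) $v$ is a polynomial of degree $2q\ge6$ with a single minimum $v(0)=0$. The
trap is fixed and arbitrarily anharmonic, $n_y$ and $n_z$ are fixed, and
$n\to\infty$. The sextic potential of \cite{sala15} has $q=3$.

(L) $v=V_0\sin^2kx$ is a deep lattice, with $E_r=k^2/2$,
$\rho=\sqrt{V_0/E_r}$ and $\omega=2\rho E_r$. The limit is $n,\rho\to\infty$
with $\mu=E_n/2V_0$ bounded away from $1$. The molecule may thus reach any
fixed fraction of the barrier height. The transverse wells are deep as well,
and $n_y=n_z=0$.

An inelastic CIR is an avoided crossing of the lowest trap state with
$\psi_b\Phi_{\mathbf n}$. The coupling strength $W_{\mathbf n}$ is half the
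minimal gap. It vanishes by parity unless all quantum numbers are even. The
molecular level is taken to be nondegenerate. If two or three directions are
equivalent, the symmetric combination couples with $\sqrt2\,W_{\mathbf n}$ or
$\sqrt3\,W_{\mathbf n}$.

\section{High-order resonances -- positions}
\label{sec:pos}

A large $n$ implies $a\ll d$, so $a$ can replace the anharmonicity as the small
parameter. The trap state has the energy
\begin{equation}
E_t=2e_0+4\pi a\int\varphi^4\,d^3r+O(a^2).
\end{equation}
For the molecule, $\mathcal W=\frac14\sum_j r_j^2\,\partial_j^2V+O(r^4)$ and
$\langle\psi_b|r_j^2|\psi_b\rangle=a^2/6$. Hence
\begin{equation}
E_m=E_{\mathbf n}-\kappa^2+\frac{a^2}{24}\langle\nabla^2V\rangle_{\mathbf n},
\label{Em}
\end{equation}
up to terms of order $a^4\partial^4V$ and $a^6(\partial^2V)^2$. With
$\Delta=E_{\mathbf n}-2e_0$, the condition $E_t=E_m$ gives
\begin{equation}
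\frac1{a^2}=\Delta-\frac{4\pi}{\sqrt\Delta}\int\varphi^4\,d^3r
+\frac{\langle\nabla^2V\rangle_{\mathbf n}}{24\Delta}
+O\Big(\frac{\omega^2}{\Delta}\Big).
\label{pos}
\end{equation}
Only one-dimensional single-particle problems enter, and the error vanishes at
high order. The models of \cite{sala15} place the trap state one trap quantum
above the noninteracting level, so their error in $1/a^2$ remains of that size.

\section{High-order resonances -- coupling strengths}
\label{sec:cpl}

An eigenfunction with energy $E$ close to $E_t$ has the form
\begin{equation}
\Psi=\Psi_s+\psi_b(\mathbf r)M(\mathbf R).
\end{equation}
The smooth part $\Psi_s$ is $\varphi(\mathbf r_1)\varphi(\mathbf r_2)$ with its
corrections in powers of $a$. The molecular wave obeys
$(H_{\rm cm}-E-\kappa^2)M=0$, apart from the small last term of
Eq.~(\ref{Em}). Near a crossing, two-level mixing gives
\begin{equation}
M=\pm\frac{W_{\mathbf n}}{E-E_m}\,\Phi_{\mathbf n},
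\label{mix}
\end{equation}
so that $W_{\mathbf n}$ can be read off as a residue.

The smooth part follows $\varphi_x(X)^2$ and has the local c.m.\ momentum
$2ip_0$, where $p_0=\sqrt{2v}$. The molecule has the momentum
$P=2\sqrt{E_n-2v}$. The squares of these momenta differ by
$4E_n\simeq4\kappa^2$. The two waves can therefore exchange amplitude only
where $v$ diverges \cite{landau}. The relevant points are $X=\pm\infty$ for (P)
and $X=\pm i\infty$ for (L).

Let $p=-\varphi_x'/\varphi_x$, which approaches $p_0$ near such a point. The
imaginary time needed to reach the point is
\begin{equation}
\tau(X)=\int_X^{\infty\ {\rm or}\ i\infty}\frac{dX'}{p(X')}.
\end{equation}
It is finite, and for $\tau\to0$
\begin{equation}
|p|\simeq\Lambda\tau^{-\ell},\qquad p'(X)\simeq\ell/\tau .
\label{ell}
\end{equation}
For $v\simeq cx^{2q}$ one finds $\ell=q/(q-1)$ and
$\Lambda=(q-1)^{-\ell}(2c)^{(1-\ell)/2}$. For the lattice, $\ell=1$ and
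$\Lambda=1/k$. By Eq.~(\ref{ell}) the local oscillator length is of order
$\sqrt\tau$. The transition occurs at $\tau\sim a^2$, where this length equals
the size of the molecule. The interaction is not weak there, however small $a$
may be.

The substitution $\Psi=\varphi(\mathbf r_1)\varphi(\mathbf r_2)\,u$ preserves
the form of Eq.~(\ref{bp}). With $\mathbf p_i=-\nabla\ln\varphi(\mathbf r_i)$
it gives, exactly,
\begin{align}
\big[&-\tfrac14\nabla_R^2-\nabla_r^2
+\tfrac12(\mathbf p_1+\mathbf p_2)\cdot\nabla_R\nonumber\\
&+(\mathbf p_1-\mathbf p_2)\cdot\nabla_r\big]u=(E-2e_0)\,u .
\end{align}
In the scaling region $\tau\sim a^2$, $r\sim a$, the terms of order $\kappa^2$
follow from $p\,\partial_X=-\partial_\tau$ and Eq.~(\ref{ell}):
\begin{equation}
\partial_\tau u=-\nabla_r^2u+\frac{\ell}{\tau}\,x\,\partial_xu .
\label{inner}
\end{equation}
The omitted terms are of order $\kappa^4/p^2$, $p''/p$, $a^2p'''$,
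$p'-\ell/\tau$, $E-2e_0$, and the transverse trap frequencies. For the sextic
trap and the lattice they are at most of order $\omega$. For every $q$ they are
smaller than $\kappa^2$ by a power of $a$.

Equation~(\ref{inner}) describes diffusion with a linear drift and has a
Gaussian Green function. Define $t=\tau'-\tau$, $\xi=\tau/\tau'$ and
\begin{equation}
w(\xi)=\left[\frac{\nu(1-\xi)}{1-\xi^\nu}\right]^{1/2},\qquad \nu=2\ell+1 .
\end{equation}
The solution that tends to $1$ at large $\tau$ and has the contact amplitude
$Q=-4\pi a\,\varphi^2g(\tau)$ is
\begin{equation}
u=1-4\pi a\int_\tau^\infty\!d\tau'\,\frac{w\,g(\tau')}{(4\pi t)^{3/2}}\,
e^{-(r_\perp^2+w^2\xi^{2\ell}x^2)/4t}.
\label{green}
\end{equation}
The kernel falls off as $\tau'^{-3/2}$. The part of the integral outside the
scaling region therefore changes the constant $1$ only by $O(a/d)$.

The singularity at $r=0$ is separated with
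$\int_0^\infty(4\pi t)^{-3/2}e^{-r^2/4t}dt=1/4\pi r$. Equation~(\ref{bp}) then
becomes
\begin{align}
g&=1+aLg,\label{geq}\\
(Lg)(\tau)&=\int_0^\infty\frac{dt}{2\sqrt\pi\,t^{3/2}}
\big[g(\tau)-w\,g(\tau+t)\big].
\end{align}
The operator $L$ is scale covariant, $L\tau^{-s}=\lambda(s)\tau^{-s-1/2}$, with
\begin{equation}
\lambda(s)=\frac1{2\sqrt\pi}\int_0^1
\frac{1-\xi^s w(\xi)}{\xi^{1/2}(1-\xi)^{3/2}}\,d\xi .
\label{lam}
\end{equation}
In the variable $\zeta=\kappa^2\tau$, iteration of Eq.~(\ref{geq}) gives
\begin{equation}
g\sim\sum_{i\ge0}b_i\,\zeta^{-i/2},\qquad
b_i=\prod_{j=0}^{i-1}\lambda(j/2).
\label{series}
\end{equation}
This series diverges. In Sec.~\ref{sec:Z} it is shown that
\begin{equation}
C=\lim_{i\to\infty}\frac{b_i}{\Gamma[(i-\ell)/2]}
\label{C}
\end{equation}
exists and is nonzero. Appendix~\ref{app:mb} constructs two exact solutions
$g_\pm$ of Eq.~(\ref{geq}). Each has the expansion (\ref{series}) for
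$-\pi/2<\pm\arg\zeta<3\pi/2$, and
\begin{equation}
g_+-g_-\simeq-4\pi i\,C\,\zeta^{-\ell/2}e^{-\zeta}
\label{jump}
\end{equation}
for large $\zeta$ with $|\arg\zeta|<\pi/2$.

The difference (\ref{jump}) is a molecular wave. To see this, let $\Phi^{d}$ be
the c.m.\ solution at the energy $E_n+E-E_m$ that decays beyond the right
turning point $X_t$. In the allowed region
\begin{align}
\Phi^d&=\sqrt{\frac{\Omega}{\pi P}}\,\big(e^{i\theta}+e^{-i\theta}\big),&
\theta&=\int_X^{X_t}\!P\,dX'-\frac\pi4,
\end{align}
where $\Omega$ is the c.m.\ level spacing. At $E=E_m$ this is the normalized
$\Phi_n$, and
\begin{equation}
\theta_0\equiv\theta(0)=\frac{n\pi}2+\frac{\pi(E-E_m)}{2\Omega}.
\label{theta}
\end{equation}
Near the singular point the ground state behaves as
\begin{equation}
\varphi_x^2\simeq\frac{N}{|p_0|}\exp\Big(-2\int_0^Xp_0\,dX'\Big),
\label{N}
\end{equation}
which defines the constant $N$. There
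$2p_0-2\sqrt{2v-E_n}\simeq\kappa^2/p_0$. The WKB continuation of $\Phi^d$ thus
gives
\begin{align}
\frac{\Phi^d}{\varphi_x^2}&\simeq\mathcal A\,\zeta^{-\ell/2}e^{-\zeta},\qquad
|\mathcal A|=\sqrt{\frac{\Omega\Lambda}{2\pi}}\,\frac{\kappa^\ell e^{S}}{N},
\label{A}\\
S&=2\int_0^{X_b}\Big[\sqrt{2v}-{\rm Re}\sqrt{2v-E_n}\,\Big]dX .
\label{S}
\end{align}
For (P), $X_b=\infty$. For (L), $X_b=\pi/2k$, because the path to $i\infty$ can
be led along the real axis to the barrier top and then vertically, where it
adds only a phase.

By Eq.~(\ref{psib}) a molecular wave has $Q=\sqrt{8\pi\kappa}\,M$. After
projection on the transverse c.m.\ state, the solutions built from $g_+$ and
$g_-$ therefore differ by $M=2\pi iD\,\Phi^d$, with
\begin{equation}
D=\frac{\sqrt{8\pi\kappa}\,a^2C\,I_\perp}{\mathcal A},\quad
I_\perp=\langle\Phi_{n_y}|\varphi_y^2\rangle
\langle\Phi_{n_z}|\varphi_z^2\rangle .
\label{D}
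\end{equation}
The true wavefunction can be written as either of these solutions plus a
molecular wave $\beta_\pm\Phi^d$. Consistency requires
\begin{equation}
\beta_--\beta_+=2\pi iD .
\label{beta}
\end{equation}
The function $g_\pm$ contains no exponential for $\pm\arg\zeta>\pi/2$, where
the exponential would dominate. It is thus the continuation of $\Psi_s$ from
that side, and $\beta_\pm$ is the coefficient of the dominant WKB wave of $M$
on that side. This coefficient stays constant on the way back to the real axis.

For (P), the upper half of the $X$ plane corresponds to $\arg\zeta<0$, and
$e^{i\theta}$ is dominant there. In the allowed region, therefore,
\begin{equation}
M=\sqrt{\frac{\Omega}{\pi P}}\,
\big(\beta_-e^{i\theta}+\beta_+e^{-i\theta}\big).
\end{equation}
Since $M$ is even, $\beta_-e^{i\theta_0}=\beta_+e^{-i\theta_0}$. Together with
Eq.~(\ref{beta}) this gives
$\beta_\pm=-\pi De^{\pm i\theta_0}/\sin\theta_0$.

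For (L), the line $\arg\zeta=0$ is the imaginary axis. Parity and decay into
the barriers require $M=\beta\Phi^d(|X|)$. The wave that dominates in the upper
half plane has the coefficient $\beta e^{i\theta_0}$ for $X>0$ and
$\beta e^{-i\theta_0}$ for $X<0$. Equation~(\ref{beta}) now gives
$\beta=\pm\pi D/\sin\theta_0$.

In both cases Eqs.~(\ref{mix}) and (\ref{theta}) yield
$W_{\mathbf n}=2\Omega|D|$ for even $n$, that is,
\begin{equation}
W_{\mathbf n}\simeq8\pi\,|C\,I_\perp|\,N\sqrt{\frac\Omega\Lambda}\;
a^{\ell+3/2}\,e^{-S}.
\label{explicit}
\end{equation}
The WKB treatment of the molecule and the last term of Eq.~(\ref{Em}) cause
relative errors $O(1/n)$. The largest error, $O(a/d)$, is the one noted below
Eq.~(\ref{green}). It is of order $n^{-3/4}$ for the sextic trap and $n^{-1/2}$
for the lattice. For large $q$ the corrections to Eq.~(\ref{ell}) may be
larger, but they also vanish as a power of $n$.

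To obtain the form (\ref{main}), the same matching is applied to
\begin{equation}
(H_{\rm cm}-E-\kappa^2)F=\sqrt{8\pi\kappa}\,\varphi^2 .
\end{equation}
The exact residue of $F$ at the level $\Phi_{\mathbf n}$ is, up to its sign,
$\sqrt{8\pi\kappa}\,\langle\Phi_{\mathbf n}|\varphi^2\rangle$. Put
$F=-\sqrt{8\pi\kappa}\,a^2\varphi^2h$. In the scaling region
$h'+h+\ell h/2\zeta=1$, with the solutions
\begin{equation}
h_\pm=\zeta^{-\ell/2}e^{-\zeta}
\int_{\infty e^{\pm i\pi}}^{\zeta}t^{\ell/2}e^t\,dt .
\end{equation}
Hankel's formula gives
$h_+-h_-=-2\pi i\,\zeta^{-\ell/2}e^{-\zeta}/\Gamma(-\ell/2)$. This reproduces
Eq.~(\ref{D}) with $C$ replaced by $1/\Gamma(-\ell/2)$, and all later steps are
the same. Equation~(\ref{main}) follows, with
\begin{equation}
Z_\ell=\Gamma(-\ell/2)\,C .
\end{equation}

\section{The universal factor}
\label{sec:Z}

The part of Eq.~(\ref{lam}) with $w=1$ equals $\Gamma(s+\frac12)/\Gamma(s)$.
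Separating it and setting $\xi=\cos^2\vartheta$ gives
\begin{align}
\lambda(j/2)&=\frac{\Gamma[(j+1)/2]}{2\,\Gamma(1+j/2)}\,(j-\sigma_j),\\
\sigma_j&=\frac{\int_0^{\pi/2}\cos^j\!\vartheta\;
[w(\cos^2\vartheta)-1]\sin^{-2}\!\vartheta\,d\vartheta}
{\int_0^{\pi/2}\cos^j\!\vartheta\,d\vartheta}.
\end{align}
If $w=\sum_iw_i(1-\xi)^i$, where $w_0=1$ and $w_1=\ell/2$, then
\begin{equation}
\sigma_j=\sum_{i\ge1}w_i\,\frac{(1/2)_{i-1}}{(1+j/2)_{i-1}}
=\frac\ell2+O(1/j),
\label{sigma}
\end{equation}
with $(\cdot)_i$ the rising factorial. The gamma functions in $b_i$ telescope,
\begin{equation}
b_i=\frac{\sqrt\pi}{2^i\,\Gamma[(i+1)/2]}\prod_{j=0}^{i-1}(j-\sigma_j).
\end{equation}
The identity $\prod_{j<i}(j-\ell/2)=\Gamma(i-\ell/2)/\Gamma(-\ell/2)$ and the
duplication formula now turn Eq.~(\ref{C}) into
\begin{equation}
Z_\ell=2^{-1-\ell/2}\prod_{j=0}^\infty\frac{j-\sigma_j}{j-\ell/2}.
\label{Z}
\end{equation}
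The factors are $1+O(j^{-2})$, so the product converges.

All wells considered have $1\le\ell\le3/2$, that is, $3\le\nu\le4$. For
$0<\xi<1$ the function $w$ exceeds $1$ and increases with $\nu$. At $\nu=4$ it
is smaller than $2-\xi$, because
\begin{equation*}
(2-\xi)^2(1+\xi+\xi^2+\xi^3)-4=\xi^2(1-\xi)(1+2\xi-\xi^2).
\end{equation*}
Hence $0<\sigma_j<1$, every factor in Eq.~(\ref{Z}) is positive, and
$Z_\ell>0$. Every crossing of sufficiently high even order with $I_\perp\ne0$
is therefore avoided.

Table~\ref{tab:Z} gives the values. The golden rule overestimates
$W_{\mathbf n}^2$, which sets the Landau-Zener sweep rate, by a factor of about
$9$ in a lattice and $34$ in a sextic trap.

\begin{table}
\caption{Evaluation of Eq.~(\ref{Z}) from the series (\ref{sigma}). The column
``rest'' is the product of the factors with $j\ge5$.}
\label{tab:Z}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
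$\ell$&$\sigma_0$&$\sigma_1$&$\sigma_2$&$\sigma_3$&$\sigma_4$&rest&$Z_\ell$\\
\hline
$1$&0.6182&0.5785&0.5583&0.5462&0.5382&0.958&0.329\\
$3/2$&0.8978&0.8560&0.8325&0.8174&0.8069&0.933&0.170
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Polynomial wells}
\label{sec:poly}

At large $n$ the leading term $cx^{2q}$ controls both Eq.~(\ref{S}) and the
quantization integral $\int_0^{X_t}P\,dX\simeq n\pi/2$. With $\alpha=1/2q$, the
ratio of the two integrals is
\begin{equation}
-\frac{\Gamma(-\alpha-\frac12)\,\Gamma(\alpha+\frac32)}
{\Gamma(1-\alpha)\,\Gamma(\alpha)}=\tan\pi\alpha .
\end{equation}
Therefore
\begin{equation}
S\simeq\frac{n\pi}2\tan\frac\pi{2q},\qquad
\frac{W_{n+2}}{W_n}\to\exp\Big(-\pi\tan\frac\pi{2q}\Big).
\label{poly}
\end{equation}
For the sextic trap the ratio tends to $e^{-\pi/\sqrt3}=0.163$, independently
of its depth and anisotropy. The lower powers in $v$ change $S$ by
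$O(n^{1/2})$. They are fully contained in Eq.~(\ref{explicit}), which holds
with $|C|=0.0352$.

Two other sources of the molecular wave have to be excluded. First, $v$ also
diverges along further complex directions. The same integrals, rotated by
$\pi j/q$, give the exponents
\begin{equation*}
\frac{n\pi}2\,\frac{\sin[(2j+1)\pi/2q]}{\cos(\pi/2q)},\qquad 1\le j\le q-2,
\end{equation*}
which exceed $S$. Second, in some complex sectors $\varphi_x$ is a sum of two
WKB waves. Then $\varphi_x^2$ contains a term with zero c.m.\ momentum, which
matches the molecule at a complex turning point. The nearest such point gives
the exponent $(n\pi/2)\sin(\pi/q)$. This exceeds $S$ precisely when $q>2$,
which is why the quartic well is not included in (P).

\section{Optical-lattice site}
\label{sec:lat}

On the imaginary axis $X=i\eta$ one has $|p_0|=(\omega/k)\sinh k\eta$ and
$e^{-\omega\tau}\simeq\tanh(k\eta/2)$. The WKB ground state at energy
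$\omega/2$ is Eq.~(\ref{N}) multiplied by $e^{-\omega\tau}$. Comparison with
$\varphi_x(0)^2=\sqrt{\omega/\pi}$ gives $N=2\omega^{3/2}/(\sqrt\pi\,k)$. The
transverse overlap is $I_\perp=(\omega_y\omega_z)^{1/4}/\sqrt{2\pi}$.

Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals, written as
functions of the parameter. Then
\begin{align}
n+\tfrac12&=\frac{4\rho}\pi\big[\mathsf E(\mu)-(1-\mu)\mathsf K(\mu)\big],
\label{quant}\\
\Omega&=\frac{\pi\omega}{2\mathsf K(\mu)},\\
S&=2\rho\big[1-\mathsf E(1-\mu)+\mu\,\mathsf K(1-\mu)\big].
\label{Slat}
\end{align}
With the binding energy $E_b=1/a^2$, Eq.~(\ref{explicit}) becomes
\begin{equation}
W_n\simeq\frac{2^{9/4}Z_1}{\sqrt\pi}\,
\frac{\omega^{3/2}\,\Omega^{1/2}\,(\omega_y\omega_z)^{1/4}}
{E_r^{1/4}\,E_b^{5/4}}\;e^{-S},
\label{Wlat}
\end{equation}
where the numerical prefactor is $0.88$.

The atomic hopping amplitude scales as $J\propto e^{-2\rho}$, and $S<2\rho$.
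The on-site coupling is thus exponentially larger than $J$. In a lattice the
zero-momentum term discussed above involves an atom from a neighboring well.
It enters with the weight $J^2/(E_t-2e_0)$ and is negligible. If the molecule
tunnels appreciably, $W_n$ is the on-site matrix element to its band.

From $dS/d\mu=\rho\,\mathsf K(1-\mu)$ and $dn/d\mu=2\rho\,\mathsf K(\mu)/\pi$
it follows that, at fixed $\mu$,
\begin{equation}
\frac{W_{n+2}}{W_n}\to
\exp\Big[-\pi\frac{\mathsf K(1-\mu)}{\mathsf K(\mu)}\Big].
\label{nome}
\end{equation}
This is the elliptic nome of the classical molecular orbit. It rises from
$\mu/16$ near the bottom of the well towards $1$ at the barrier top. The
coupling therefore decreases ever more slowly with the order, in contrast to
Eq.~(\ref{poly}). A sextic expansion of the lattice gives neither the correct
exponent nor the correct factor $Z_\ell$ at high order.

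For small $\mu$, with $\bar n=n+\frac12$,
\begin{equation}
S=\frac{\bar n}2\Big(1+\ln\frac{16\rho}{\bar n}\Big)
-\frac{3\bar n^2}{32\rho}+\dots
\end{equation}
The first term corresponds to the lowest nonvanishing order in the
anharmonicity $1/\rho$. Even an exact calculation of that order is thus too
small by an exponentially large factor once $n^2\gg\rho$.
Equation~(\ref{Slat}) contains all orders in $n/\rho$.

In \cite{sala15} a given resonance was found to become stronger in a shallower
well. Without a Feshbach resonance, however, it is $E_b\simeq E_n$ that is
fixed, and the depth selects the order. Equation~(\ref{Slat}) gives
\begin{equation}
\frac{\partial S}{\partial\rho}\Big|_{E_n}
=2\big[1-\mathsf E(1-\mu)\big]<0 .
\end{equation}
For association by tuning the trap, the deepest available lattice is therefore
the best choice in this regime.

\section{Comparison with an exact solution}
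\label{sec:test}

The value of $Z_1$ can be tested in a problem that requires no matching.
Consider a shallow lattice $V_0\sin^2x$ without transverse confinement. A pair
at rest is degenerate with a molecule of c.m.\ momentum $2n$ when $\kappa=n$.
At the lowest order $V_0^n$, only the part $-\frac12V_0e^{2iX}\cos x$ of the
potential contributes. The ansatz
$\Psi=\sum_j(V_0/2)^je^{2ijX}\psi_j(\mathbf r)$ gives
\begin{equation}
(j^2-\nabla^2)\psi_j=\cos x\;\psi_{j-1},\qquad\psi_0=1-a/r .
\end{equation}
The contact condition $\psi_j\to c_j(1/r-n)$ becomes
\begin{equation}
(j-n)c_j=f_j+\sum_{l<j}\gamma_{jl}c_l,\qquad
f_j=\frac{(2j)!}{4^j\,j!^4}.
\label{rec}
\end{equation}
Here $f_j$ is the value of the noninteracting solution at $r=0$. The
$\gamma_{jl}$ are the finite sums of arctangents derived in
Appendix~\ref{app:gamma}. At $j=n$ the right-hand side of Eq.~(\ref{rec}) is
the resonant amplitude. It is written as $(-1)^nA_n/[n\,(2n-1)!]$.

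In the same normalization the golden-rule overlap is
\begin{equation}
A_n^0=2n\int_0^\infty J_0(t)^2J_{2n}(2t)\,\frac{dt}t
=\frac12\left[\frac{(2i)!}{4^i\,i!^2}\right]^2,
\end{equation}
with $i=\lfloor n/2\rfloor$. Hence $\pi nA_n^0=1-(-1)^n/2n+O(n^{-2})$.

The two terms stem from the two parts of $J_0(t)^2\simeq(1+\sin2t)/\pi t$. The
first is the zero-momentum term, which is not suppressed for a pair spread over
the whole lattice. It is collected at the turning point $t\simeq n$. The
molecule is small there compared with the local oscillator length, so this term
receives only nonalternating corrections $O(1/n)$. The second term comes from
the scaling region and must be multiplied by $Z_1$.

The prediction for $\chi_n=n(1-\pi nA_n)$ is thus a constant plus
$(-1)^nZ_1/2$. Equivalently,
\begin{equation}
Y_n=\big|\chi_n-\tfrac12(\chi_{n-1}+\chi_{n+1})\big|\to Z_1=0.329,
\end{equation}
whereas the golden rule gives $Y_n^0\to1$. Table~\ref{tab:test} lists the
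values that follow from the finite sums. They agree with the prediction to
better than one percent for $n=3$ and $4$, with no adjustable parameter.

\begin{table}
\caption{Exact amplitudes from Eq.~(\ref{rec}) and their golden-rule
counterparts (superscript $0$).}
\label{tab:test}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&1&2&3&4&5\\
\hline
$A_n$&0.285398&0.121662&0.100869&0.069995&0.061694\\
$\chi_n$&0.103&0.471&0.148&0.482&0.155\\
$Y_n$&--&0.345&0.328&0.330&--\\
\hline
$A_n^0$&1/2&1/8&1/8&9/128&9/128\\
$Y_n^0$&--&0.982&0.982&0.994&--
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}
\label{sec:con}

High-order inelastic CIR in a single well are determined by single-particle
quantities and one universal number. Their positions are given by
Eq.~(\ref{pos}). Their coupling strengths, including the prefactor, are given
by Eqs.~(\ref{main}), (\ref{explicit}) and (\ref{Z}). No expansion in the
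anharmonicity is made. The rule of thumb of \cite{sala15} is thereby replaced
by the laws (\ref{poly}) and (\ref{nome}).

The theory assumes equal masses, one highly excited direction, and a positive
scattering length that is large compared with the range of the interaction. It
is asymptotic and makes no quantitative claim for the lowest resonances. The
exact comparison tests the constant $Z_1$. The single-well formulas have not
been compared with a numerical solution, and such a comparison would show from
which order onwards they are accurate.

\appendix
\section{Solution of the scaling equation}
\label{app:mb}

Equation~(\ref{lam}) shows that $\lambda$ is holomorphic for
${\rm Re}\,s>-\frac12$, increases on the real axis, and satisfies
${\rm Re}\,\lambda(s)\ge\lambda({\rm Re}\,s)$. Since $0<\sigma_j<1$, one has
$\lambda(0)<0<\lambda(\frac12)$. There is thus a number $0<s_0<\frac12$ such
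that $\lambda$ has no zeros for ${\rm Re}\,s\ge s_0$.

From $w(\xi)=\xi^{-\ell/2}[1+O((1-\xi)^2)]$ and Watson's lemma,
\begin{equation}
\lambda(s)=\frac{\Gamma[s+(1-\ell)/2]}{\Gamma(s-\ell/2)}
\big[1+O(|s|^{-2})\big]
\end{equation}
for large $|s|$ in this half plane. Consequently
\begin{equation}
B(s)=C\lim_{i\to\infty}
\frac{\Gamma[s+(i-\ell)/2]}{\prod_{j=0}^{i-1}\lambda(s+j/2)}
\end{equation}
exists and is holomorphic there. It has the properties
\begin{align}
B(s+\tfrac12)&=\lambda(s)B(s),\qquad B(i/2)=b_i,\\
B(s)&=C\,\Gamma(s-\ell/2)\big[1+O(|s|^{-1})\big].
\label{Bas}
\end{align}
Define, with the integral taken upwards along ${\rm Re}\,s=s_0$,
\begin{equation}
g_\pm=1-\int\frac{ds}{2\pi i}\;2\pi(\cot2\pi s\pm i)\,B(s)\,\zeta^{-s}.
\end{equation}
By Eq.~(\ref{Bas}) the integral converges for $-\pi/2<\pm\arg\zeta<9\pi/2$.

For complex $\tau$ the operator $L$ acts along the ray through $\tau$, and
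$aL\zeta^{-s}=\lambda(s)\zeta^{-s-1/2}$. The cotangent has period $\frac12$.
Applying $aL$ to the integral therefore only shifts the contour by $\frac12$.
The pole passed at $s=\frac12$ contributes $b_1\zeta^{-1/2}=aL\,1$, which shows
that $g_\pm$ solves Eq.~(\ref{geq}). Moving the contour further to the right
gives the expansion (\ref{series}). Finally,
\begin{equation}
g_+-g_-=-4\pi i\int\frac{ds}{2\pi i}\,B(s)\,\zeta^{-s}.
\end{equation}
This integrand has no poles to the right of the contour. The contour can be
moved to the saddle at $s\simeq\zeta$, where Eq.~(\ref{Bas}) applies. The
Mellin representation of $e^{-\zeta}$ then gives Eq.~(\ref{jump}), with a
relative error $O(1/\zeta)$.

\section{Matrix elements for the shallow lattice}
\label{app:gamma}

With $G_j=(j^2-\nabla^2)^{-1}$, the coefficients in Eq.~(\ref{rec}) are
\begin{equation}
\gamma_{jl}=4\pi\langle\mathbf 0|G_j\cos x\;G_{j-1}\cdots
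\cos x\;G_l|\mathbf 0\rangle .
\end{equation}
In momentum space the noninteracting Hamiltonian is triangular, and its
resolvent can be expanded in right and left eigenvectors.

An atom with leading momentum $\beta$ has the components
$4^{-r}/[r!\,(\beta+1)_r]$ at the momenta $\beta+2r$, in powers of $V_0/2$.
These are the coefficients of a Bessel function. The left eigenvector follows
from $\beta\to-\beta$. For a pair with momenta $i\pm p_x$, the product formula
for Bessel functions gives
\begin{equation}
\gamma_{jl}=\sum_{i=l}^j\int\frac{d^3p}{2\pi^2}\,
\frac{\alpha_{j-i}(i)\,\alpha_{i-l}(-i)}
{(\mathbf p^2+i^2)\prod_{i'\ne i}(i'^2-p_x^2)},
\end{equation}
where $\alpha_r(i)=(2i+r+1)_r/(4^rr!)$ and $i'$ runs from $l$ to $j$.

The poles at real $p_x$ cancel in the sum, so each term may be integrated as a
principal value. The transverse integration produces $-\ln(p_x^2+i^2)$. Partial
fractions and
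\begin{equation}
{\rm P}\!\!\int_{-\infty}^\infty\frac{\ln(p_x^2+i^2)}{p_x^2-i'^2}\,dp_x
=\frac{2\pi}{i'}\arctan\frac{i'}{i}
\end{equation}
complete the calculation. With $d_i=\prod_{i'\ne i}(i'^2-i^2)^{-1}$, the result
for $l\ge1$ is
\begin{align}
\gamma_{jl}={}&-\frac{(2j)!}{4^{j-l}(2l-1)!}\nonumber\\
&\times\sum_{l\le i<i'\le j}d_id_{i'}\,\frac{i'^2-i^2}{i\,i'}
\arctan\frac{i'-i}{i'+i}.
\end{align}
For $l=0$ only $i=0$ contributes, and $\gamma_{j0}=\pi jf_j/(4j-2)$. In
particular, $\gamma_{j+1,j}=\arctan[1/(2j+1)]$ and $A_1=\pi/4-1/2$.

\begin{thebibliography}{99}
\bibitem{busch} T. Busch, B.-G. Englert, K. Rz\k{a}\.zewski, and M. Wilkens,
Found. Phys. \textbf{28}, 549 (1998).
\bibitem{haller} E. Haller \textit{et al.}, Phys. Rev. Lett. \textbf{104},
153203 (2010).
\bibitem{sala12} S. Sala, P.-I. Schneider, and A. Saenz, Phys. Rev. Lett.
\textbf{109}, 073201 (2012).
\bibitem{peng} S.-G. Peng, H. Hu, X.-J. Liu, and P. D. Drummond, Phys. Rev. A
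\textbf{84}, 043619 (2011).
\bibitem{sala13} S. Sala \textit{et al.}, Phys. Rev. Lett. \textbf{110}, 203202
(2013).
\bibitem{capecchi} D. Capecchi \textit{et al.}, Phys. Rev. Lett. \textbf{131},
213002 (2023).
\bibitem{sala15} S. Sala and A. Saenz, arXiv:1509.05799 (2015).
\bibitem{peano} V. Peano, M. Thorwart, C. Mora, and R. Egger, New J. Phys.
\textbf{7}, 192 (2005).
\bibitem{kestner} J. P. Kestner and L.-M. Duan, New J. Phys. \textbf{12},
053016 (2010).
\bibitem{buechler} H. P. B\"uchler, Phys. Rev. Lett. \textbf{104}, 090402
(2010).
\bibitem{revuelta} F. Revuelta and A. Saenz, arXiv:2611.19300 (2026).
\bibitem{bolda} E. L. Bolda, E. Tiesinga, and P. S. Julienne, Phys. Rev. A
\textbf{71}, 033404 (2005).
\bibitem{landau} L. D. Landau and E. M. Lifshitz, \textit{Quantum Mechanics},
3rd ed. (Pergamon, Oxford, 1977), Secs.~51 and 52.
\bibitem{pk} V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP
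\textbf{13}, 1207 (1961).
\bibitem{davis} J. P. Davis and P. Pechukas, J. Chem. Phys. \textbf{64}, 3129
(1976).
\bibitem{kruskal} M. D. Kruskal and H. Segur, Stud. Appl. Math. \textbf{85},
129 (1991).
\bibitem{brown} L. S. Brown, Phys. Rev. D \textbf{46}, R4125 (1992);
M. B. Voloshin, arXiv:hep-ph/9210244.
\bibitem{gogolin} A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett.
\textbf{100}, 140404 (2008).
\end{thebibliography}
\end{document}
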